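# Dimension is additive: a short proof of the product formula for Bakry–Émery curvature functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cushing, Liu and Peyerimhoff proved that the Bakry–Émery curvature function of a Cartesian product of graphs is the $*$-product of the curvature functions of the factors. We give a short, self-contained proof. Instead of fixing the dimension and optimising the curvature, we fix the curvature and optimise the dimension. The optimal dimension is the unconstrained supremum of $2\Delta f+K\Gamma(f)-\Gamma_2(f)$, and on a product this supremum splits into a sum. Both halves of the theorem follow together, without matrices or extremal functions.

## 1. The theorem and earlier proofs

A *graph* $G=(V,p)$ is a set $V$ with rates $p(x,u)\ge 0$. We assume that $p(x,x)=0$ and that, for each $x$, only finitely many $p(x,u)$ are nonzero. Symmetry is not needed. The locally finite simple graphs of [CLP] are the case in which $p$ is the adjacency matrix. Put $d_x=\sum_u p(x,u)$, and for $f,g:V\to\mathbb R$ define

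$$
\begin{aligned}
\Delta f(x)&=\sum_u p(x,u)\,(f(u)-f(x)),\\
2\Gamma(f,g)(x)&=\big(\Delta(fg)-f\Delta g-g\Delta f\big)(x)=\sum_u p(x,u)\,(f(u)-f(x))(g(u)-g(x)),\\
2\Gamma_2(f)&=\Delta\Gamma(f)-2\Gamma(f,\Delta f),\qquad\text{where }\Gamma(f)=\Gamma(f,f).
\end{aligned}
$$

None of these changes when a constant is added to $f$.

Let $K\in\mathbb R$ and $N\in(0,\infty]$. The vertex $x$ satisfies $CD(K,N)$ if

$$\Gamma_2(f)(x)\ge \tfrac1N(\Delta f(x))^2+K\,\Gamma(f)(x)\qquad\text{for all }f.$$

The *curvature function* $\mathcal K_x(N)$ is the supremum of all such $K$. Since $\Gamma(f)\ge0$ and the inequality is closed in $K$, the condition $CD(K,N)$ holds exactly when $K\le\mathcal K_x(N)$.

The *Cartesian product* of $G=(V,p)$ and $H=(W,q)$ has vertex set $V\times W$. The rate from $(x,y)$ to $(u,y)$ is $p(x,u)$, the rate from $(x,y)$ to $(x,v)$ is $q(y,v)$, and all other rates are zero.

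Let $\varphi,\psi:(0,\infty]\to\mathbb R$ be continuous, nondecreasing and tend to $-\infty$ at $0$. Their *$*$-product* [CLP, Definition 7.1] is defined at finite $N$ by choosing $N_1,N_2>0$ with $N_1+N_2=N$ and $\varphi(N_1)=\psi(N_2)$, and taking this common value. At $N=\infty$ it is defined as the limit.

**Theorem** ([CLP, Theorems 7.9–7.11 and Corollary 7.13]). *Let $x\in V$ and $y\in W$ satisfy $d_x,d_y>0$. Then*

$$\mathcal K_{(x,y)}=\mathcal K_x*\mathcal K_y .$$

*More precisely:*

**(a)** *For all $N_1,N_2\in(0,\infty]$,*
$$\min\{\mathcal K_x(N_1),\mathcal K_y(N_2)\}\le \mathcal K_{(x,y)}(N_1+N_2)\le\max\{\mathcal K_x(N_1),\mathcal K_y(N_2)\}.$$

**(b)** *Every $N\in(0,\infty)$ can be written as $N_1+N_2$ with $N_1,N_2>0$ and $\mathcal K_x(N_1)=\mathcal K_y(N_2)$. For every such splitting, the common value is $\mathcal K_{(x,y)}(N)$.*

**(c)** $\displaystyle \mathcal K_{(x,y)}(\infty)=\lim_{N\to\infty}\mathcal K_{(x,y)}(N)=\min\{\mathcal K_x(\infty),\mathcal K_y(\infty)\}.$

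The hypothesis $d_x,d_y>0$ is implicit in [CLP]. At an isolated vertex the curvature is $+\infty$ and the $*$-product is undefined. Remark 1 below covers that case.

### Earlier proofs

I know of two approaches.

1. **Cushing, Liu and Peyerimhoff** [CLP] treat the two inequalities in (a) separately. The lower bound is the tensorisation theorem of Liu and Peyerimhoff [LP], which combines an edge-by-edge expansion of $\Gamma_2$ with Young's inequality. For the upper bound they take, on each factor, a function with $\Gamma(f)\ne0$ that gives equality in the optimal $CD$ inequality. Such functions exist by their analysis of the local $\Gamma_2$ matrix [CLP, Section 2]. They then choose a linear combination that gives equality in Young's inequality, and treat degenerate cases separately.

2. **Cushing, Kamtue, Liu and Peyerimhoff** [CKLP] give a second proof, valid for weighted graphs. They construct a curvature matrix $A_\infty$ from a Schur complement of the $\Gamma_2$ matrix. They show that $\mathcal K_x(N)=\lambda_{\min}(A_\infty-\frac2N\mathbf v_0\mathbf v_0^\top)$ for an explicit vector $\mathbf v_0$, and that the curvature matrix of a product is a direct sum. From this they deduce the two-sided bound and the product formula. Hu and Liu [HL] extend this method to connection graphs.

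### What is new

The contribution is the proof. It rests on the formula

$$n_x(K):=\sup_{f:V\to\mathbb R}E_x(f),\qquad E_x(f):=\big(2\Delta f+K\Gamma(f)-\Gamma_2(f)\big)(x),\tag{1}$$

for the optimal dimension at curvature $K$. Taking $f=0$ shows that $n_x(K)\in[0,\infty]$.

The obstacle in both earlier proofs is that the term $(\Delta f)^2/N$ couples the two factors. In (1), $\Delta f$ enters linearly, so the coupling disappears and we can prove directly that

$$n_{(x,y)}=n_x+n_y .$$

Thus the $*$-product is ordinary addition of generalised inverse functions.

Several ingredients have precedents.

- Lemma 2, and the use of test functions $f(u)+g(v)$, come from [LP, §2.2]. The derivation of that lemma here is shorter.
- Replacing $(\Delta f)^2$ by its tangent lines is a familiar device in Li–Yau estimates; see, for example, [BG].
- For $A_\infty$ positive definite, the number $n_x(0)$ appears in matrix form as $2\mathbf v_0^\top A_\infty^{-1}\mathbf v_0$ in [CKLP, Proposition 1.4].
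- Lemma 4 is standard background.

No cited result is used in Sections 2 and 3.

## 2. The optimal dimension is additive

**Lemma 1.** *For $K\in\mathbb R$ and $0<N<\infty$,*
$$K\le\mathcal K_x(N)\iff n_x(K)\le N.$$

*Proof.* Write $Q(f)=\Gamma_2(f)(x)-K\Gamma(f)(x)$. Replacing $f$ by $tf$ in (1), we see that $n_x(K)\le N$ means

$$Q(f)\,t^2-2\Delta f(x)\,t+N\ge0\qquad\text{for all }f\text{ and all }t\in\mathbb R.$$

Since $N>0$, the discriminant criterion makes this equivalent to $(\Delta f(x))^2\le N\,Q(f)$ for all $f$. That is $CD(K,N)$. ∎

**Lemma 2.** *For every $F:V\times W\to\mathbb R$,*
$$\Gamma_2(F)(x,y)\ge\Gamma_2\big(F(\cdot,y)\big)(x)+\Gamma_2\big(F(x,\cdot)\big)(y),$$
*with equality if $F$ has the form $F(u,v)=f(u)+g(v)$.*

*Proof.* A superscript $G$ or $H$ denotes an operator of that factor, acting with the other variable frozen. By definition of the product,

$$\Delta=\Delta^G+\Delta^H,\qquad \Gamma=\Gamma^G+\Gamma^H.\tag{2}$$

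Hence $2\Gamma_2(F)=2\Gamma_2^G(F)+2\Gamma_2^H(F)+R+R'$, where

$$R=\Delta^G\Gamma^H(F)-2\Gamma^H(F,\Delta^GF)$$

and $R'$ is the same expression with $G$ and $H$ exchanged.

For $v\in W$ let $h_v=F(\cdot,v)-F(\cdot,y)$, a function on $V$. By linearity, $(\Delta^GF)(\cdot,v)-(\Delta^GF)(\cdot,y)=\Delta^Gh_v$. Therefore

$$R(x,y)=\tfrac12\sum_v q(y,v)\big(\Delta^G(h_v^2)-2h_v\Delta^Gh_v\big)(x)=\sum_v q(y,v)\,\Gamma^G(h_v)(x)\ge0.$$

If $F(u,v)=f(u)+g(v)$, then every $h_v$ is constant, so $R(x,y)=0$. The same argument applies to $R'$. ∎

**Proposition 3.** *For every $K\in\mathbb R$, we have $n_{(x,y)}(K)=n_x(K)+n_y(K)$ in $[0,\infty]$.*

*Proof.* By (2) and Lemma 2, every $F$ satisfies

$$E_{(x,y)}(F)\le E_x\big(F(\cdot,y)\big)+E_y\big(F(x,\cdot)\big)\le n_x(K)+n_y(K).$$

For $F(u,v)=f(u)+g(v)$ they give $E_{(x,y)}(F)=E_x(f)+E_y(g)$. Taking the supremum over $f$ and $g$ gives the reverse inequality. ∎

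**Proof of (a) for finite $N_1,N_2$.** By Lemma 1 and Proposition 3,

$$K\le\mathcal K_{(x,y)}(N_1+N_2)\iff n_x(K)+n_y(K)\le N_1+N_2.\tag{3}$$

Now apply Lemma 1 to the factors.

- If $K\le\min\{\mathcal K_x(N_1),\mathcal K_y(N_2)\}$, then $n_x(K)\le N_1$ and $n_y(K)\le N_2$, so both sides of (3) hold.
- If $K>\max\{\mathcal K_x(N_1),\mathcal K_y(N_2)\}$, then $n_x(K)>N_1$ and $n_y(K)>N_2$, so both sides of (3) fail.

These are the two inequalities in (a). ∎

## 3. Existence of the splitting, and $N=\infty$

It remains to check that curvature functions belong to the class on which $*$ is defined. Every proof of the theorem needs this fact. The argument is that of [CLP, Proposition 4.1], together with a lower bound of the kind proved by Lin and Yau [LY].

**Lemma 4.** *If $d_x>0$, then $\mathcal K_x$ is real-valued, nondecreasing and continuous on $(0,\infty]$, and $\mathcal K_x(N)\to-\infty$ as $N\to0$.*

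*Proof.* The indicator function $\mathbf 1_x$ has $\Delta\mathbf 1_x(x)=-d_x$ and $\Gamma(\mathbf 1_x)(x)=d_x/2$. Testing with it gives

$$\mathcal K_x(N)\le \frac{2\Gamma_2(\mathbf 1_x)(x)}{d_x}-\frac{2d_x}{N}.$$

This proves that $\mathcal K_x<\infty$ and gives the limit at $0$.

For a lower bound, let $D$ be the largest $d_u$ among $u=x$ and the $u$ with $p(x,u)>0$. Normalise $f(x)=0$. Apply $\frac12s^2-as\ge-\frac12a^2$ with $a=f(u)$ and $s=f(w)-f(u)$, and sum over $w$ with weights $p(u,w)$. This gives $\Gamma(f)(u)-f(u)\Delta f(u)\ge-\frac12d_uf(u)^2$. Hence

$$2\Gamma_2(f)(x)=\sum_up(x,u)\big[\Gamma(f)(u)-f(u)\Delta f(u)\big]-d_x\Gamma(f)(x)+(\Delta f(x))^2\ge-2D\,\Gamma(f)(x),$$

so $\mathcal K_x(\infty)\ge-D$.

Finally, $0\le(\Delta f(x))^2\le2d_x\Gamma(f)(x)$ by Cauchy–Schwarz. Thus, for $0<N\le N'\le\infty$,

$$\mathcal K_x(N')-2d_x\Big(\frac1N-\frac1{N'}\Big)\le\mathcal K_x(N)\le\mathcal K_x(N').$$

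Finiteness, monotonicity and continuity follow. ∎

**End of the proof of the Theorem.** Lemma 4 applies to $x$, $y$ and $(x,y)$. By continuity, (a) extends to infinite $N_1$ or $N_2$.

For (b), the function $t\mapsto\mathcal K_x(t)-\mathcal K_y(N-t)$ is continuous on $(0,N)$ and runs from $-\infty$ to $+\infty$. So it has a zero. At any zero, the two bounds in (a) with $(N_1,N_2)=(t,N-t)$ coincide.

The first equality in (c) is continuity. Together with (b), it says that $\mathcal K_{(x,y)}=\mathcal K_x*\mathcal K_y$ on all of $(0,\infty]$.

For the second equality, Proposition 3 gives $n_{(x,y)}\ge\max\{n_x,n_y\}$. By Lemma 1,
$$\mathcal K_{(x,y)}(N)\le\min\{\mathcal K_x(N),\mathcal K_y(N)\}$$
for finite $N$, and hence for $N=\infty$ by continuity. The reverse inequality at $\infty$ is (a) with $N_1=N_2=\infty$. ∎

## 4. Remarks

**1. Isolated vertices.** Lemma 1 and Proposition 3 need no assumption on degrees. If $d_x=0$, then $n_x\equiv0$. Hence $n_{(x,y)}=n_y$ and $\mathcal K_{(x,y)}=\mathcal K_y$.

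**2. Several factors.** By induction, for $0<N<\infty$,

$$\mathcal K_{(x_1,\dots,x_k)}(N)=\sup\{K:\ n_{x_1}(K)+\dots+n_{x_k}(K)\le N\}.$$

For example, the complete graph on $m\ge2$ vertices has curvature function $\frac{m+2}2-\frac{2(m-1)}N$ [CLP, Section 5]. By Lemma 1, its optimal dimension is $\frac{4(m-1)}{m+2-2K}$ for $K<\frac{m+2}2$, and $\infty$ otherwise. So the curvature at dimension $N$ of a product of complete graphs on $m_1,\dots,m_k$ vertices is the unique $K<\min_i\frac{m_i+2}{2}$ with

$$\sum_{i=1}^k\frac{4(m_i-1)}{m_i+2-2K}=N.$$

For $(m_1,m_2)=(2,3)$, the value $K=3/2$ gives $N=4+4=8$. This agrees with the example in the introduction of [CLP].

**3. Weighted products.** Multiplying all rates by $\alpha>0$ multiplies the curvature function by $\alpha$. Applying the Theorem to the rates $\alpha p$ and $\beta q$ gives the weighted formula $(\alpha\mathcal K_x)*(\beta\mathcal K_y)$ of [CKLP, Theorem 1.12].

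**4. What has been removed.** Compared with [CLP] and [LP], the proof needs no description of the $\Gamma_2$ matrix, no existence of extremal functions, no choice of coefficients and no separate tensorisation theorem. Compared with [CKLP], it needs no Schur complement, no curvature matrix and no comparison of eigenvalues.

In particular, no supremum has to be attained, and finite dimensionality plays no role. The Theorem therefore also holds for countable graphs that are not locally finite, provided $\sup_u d_u<\infty$ and the test functions are bounded. All sums then converge absolutely, and one takes $D=\sup_ud_u$ in Lemma 4. The proof is otherwise unchanged.

## References

Statement numbers refer to the arXiv versions.

[BG] F. Baudoin and N. Garofalo, *Perelman's entropy and doubling property on Riemannian manifolds*, J. Geom. Anal. 21 (2011). arXiv:0911.1819.

[CKLP] D. Cushing, S. Kamtue, S. Liu and N. Peyerimhoff, *Bakry–Émery curvature on graphs as an eigenvalue problem*, Calc. Var. Partial Differential Equations 61 (2022), article 62. arXiv:2102.08687.

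[CLP] D. Cushing, S. Liu and N. Peyerimhoff, *Bakry–Émery curvature functions on graphs*, Canad. J. Math. 72 (2020), 89–143. arXiv:1606.01496.

[HL] C. Hu and S. Liu, *Discrete Bakry–Émery curvature tensors and matrices of connection graphs*. arXiv:2209.10762.

[LP] S. Liu and N. Peyerimhoff, *Eigenvalue ratios of non-negatively curved graphs*, Combin. Probab. Comput. 27 (2018), 829–850. arXiv:1406.6617.

[LY] Y. Lin and S.-T. Yau, *Ricci curvature and eigenvalue estimate on locally finite graphs*, Math. Res. Lett. 17 (2010), 343–356.
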